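# The Optimal Menu of Threshold Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the game of Banerjee, Kempe and Kleinberg, two firms choose pass/fail tests from a menu, and a principal uses the results to select the better product. They showed that the least error probability attainable in a symmetric equilibrium lies between about 0.2083 and 0.2298, and posed two conjectures about optimal menus. We determine the optimum in closed form (it is approximately 0.22900) and find all optimal closed menus. No optimal menu is an interval, which disproves the first conjecture. We prove the second: if asymmetric equilibria are allowed, the optimum is $3-2\sqrt2$. We also find the unique symmetric equilibrium of the unrestricted winner-take-all game for every number $n$ of firms. As $n\to\infty$, it selects the best product with probability tending to $0.52545\ldots$.

## 1. Introduction

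### Model

We use the model of Banerjee, Kempe and Kleinberg [1]. There are $n$ firms with independent qualities, uniform on $[0,1]$. Any common continuous prior reduces to this case by passing to quantiles.

A *menu* is a nonempty Borel set $S\subseteq[0,1]$. Without knowing its quality, each firm chooses a threshold $\theta\in S$, possibly at random. It passes if its quality is at least $\theta$. The principal ranks passing firms above failing firms, ranks harder tests higher within each group, and breaks ties uniformly at random. She selects the top firm. Each firm maximizes its probability of being selected. The *error* is the probability that the selected firm does not have the highest quality.

We identify a distribution with its cdf. For $n=2$, let $I(F,G)$ be the error when the firms use mixed strategies $F$ and $G$, and let $I(F)=I(F,F)$.

### Previous results

The following results for two firms are from [1]. To my knowledge they have not been improved.

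* A principal who assigns the tests herself achieves optimal error $1/6$. If she must draw them i.i.d., the optimum is $5/24$.
* Every closed interval menu has a unique equilibrium. The numerically computed errors reported there are $0.23056$ for $[0,1]$ and $0.22975$ for $[0,0.79]$.
* Every symmetric equilibrium of every menu has error at least $\frac5{24}+\frac1{82944}\approx0.20835$.

Theorem 3 of [1] therefore leaves a gap between $0.20835$ and $0.22975$. Section 8 of [1] raises the conjecture that an interval is optimal for symmetric equilibria. It also conjectures that $\{1-1/\sqrt2,\,1/\sqrt2\}$ is optimal when asymmetric equilibria are allowed, and leaves open the equilibria of the game with $n\ge3$ firms, even for $n=3$.

### New results

Let $\tau=0.2980358\ldots$ be the real root of $4\tau^3+3\tau=1$. Define

$$I^*=\frac{\ln(1+\sqrt2)}{3\sqrt2}-\frac{\arctan\tau}{2}+1-\frac{5\tau}2-\tau^2\approx0.229000,$$

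$$S^*=\{\tfrac12-\tau\}\cup\big[\tfrac{1-\tau}2,\tfrac{1+\tau}2\big]\cup\{\tfrac12+\tau\}\approx\{0.202\}\cup[0.351,0.649]\cup\{0.798\}.$$

Let $F^*$ have mass $\tau$ at each isolated point of $S^*$ and density $\frac12(\theta^2+(1-\theta)^2)^{-3/2}$ on its middle interval.

**Theorem 1.** Let $n=2$.

(a) Every symmetric equilibrium $F$ of every menu satisfies $I(F)\ge I^*$, with equality if and only if $F=F^*$.

(b) A closed menu $S$ has $F^*$ as a symmetric equilibrium if and only if
$$S^*\subseteq S\subseteq[0,\tfrac12-\tau]\cup[\tfrac{1-\tau}2,\tfrac12+\tau]\cup\{1\}.$$
In particular, no interval is optimal.

(c) For each menu in (b), $(F^*,F^*)$ is the only equilibrium, symmetric or not.

Whenever $(F,G)$ is an equilibrium, so is $(F,F)$ (see Section 5). Thus $S^*$ also minimizes the error of the worst equilibrium. The best achievable price of anarchy relative to optimal i.i.d. testing is exactly $24I^*/5\approx1.0992$. The previous bounds were $1.00006$ and $1.1028$.

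**Theorem 2.** Let $n=2$. Every equilibrium $(F,G)$ of every menu satisfies $I(F,G)\ge3-2\sqrt2$. Equality holds exactly when one firm always chooses $1-1/\sqrt2$ and the other always chooses $1/\sqrt2$. This profile is an equilibrium of the menu consisting of these two tests.

**Theorem 3.** Let $n\ge2$ and $S=[0,1]$. Put $\phi_n=n^{-1/(n-1)}$ and $g(w)=w-w^n$.

(a) There is exactly one symmetric equilibrium $F_n$. As $(u,v)$ runs over the arc
$$\Gamma_n=\{(u,v)\in[0,\phi_n]\times[\phi_n,1]:\ g(u)+g(v)=g(\phi_n)\},$$
it is given by
$$\theta=\frac{v^{n-1}-1/n}{v^{n-1}-u^{n-1}},\qquad F_n(\theta)=u+v-\phi_n.$$

(b) As $n\to\infty$, the probability that this equilibrium selects the best product tends to
$$\frac1e+(e-2)\int_1^\infty\frac{e^{-x}}x\,dx=0.52545\ldots.$$

(c) For all sufficiently large $n$, its error is at most $1.131$ times that of the best assignment of tests by the principal.

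The proofs rest on a conservation law that holds for all menus (Section 2). For two firms, it identifies symmetric equilibria with concave curves inscribed in a quarter circle (Section 3). Choosing a menu then amounts to choosing which arcs to replace by chords.

## 2. A conservation law

Let $W_F(\theta)$ be the probability that a firm choosing $\theta$ wins against $n-1$ rivals who use $F$. By symmetry, $\int W_F\,dF=1/n$. So a distribution $F$ on $S$ is a symmetric equilibrium exactly when $W_F\le1/n$ on $S$.

Call $F$ *balanced* if $W_F=1/n$ holds $F$-almost everywhere. Every symmetric equilibrium is balanced. Conversely, a balanced $F$ is a symmetric equilibrium of the menu $\{W_F=1/n\}$.

Let $Q$ be the quantile function of $F$, and let $\phi=\int_0^1Q$ be the probability of failing under $F$. For $p\in[0,1]$ define
$$u(p)=\int_0^pQ,\qquad v(p)=\phi+\int_0^p(1-Q).$$
Then $0\le u\le\phi\le v\le1$ and $u+v=\phi+p$. Put
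$$J_\theta=[F(\theta-),F(\theta)],\qquad K=[0,1]\setminus\bigcup_\theta\big(F(\theta-),F(\theta)\big).$$
The set $K$ is the closure of $F(\mathbb R)$.

**Lemma 4.** For every $F$ and every $\theta\in[0,1]$,
$$W_F(\theta)=\operatorname*{avg}_{p\in J_\theta}\big[\theta\,u(p)^{n-1}+(1-\theta)\,v(p)^{n-1}\big],\tag{1}$$
where the average over a single point is the value there. Moreover, $F$ is balanced if and only if
$$g(u(p))+g(v(p))=g(\phi)\qquad\text{for all }p\in K.\tag{2}$$

*Proof.* Give each rival an independent uniform label $s\in[0,1]$ and the threshold $Q(s)$. Give the firm choosing $\theta$ a uniform label $p\in J_\theta$. Ranking by outcome and then by label implements the principal's rule, including the tie-breaking. If the firm fails, a given rival is ranked below it with probability $u(p)$. If it passes, that probability is $v(p)$. This proves (1).

The function $g(u)+g(v)$ is Lipschitz and equals $g(\phi)$ at $p=0$. Its derivative is $1-n[Qu^{n-1}+(1-Q)v^{n-1}]$ almost everywhere. Integrating and using (1) gives
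$$g(u(F(\theta)))+g(v(F(\theta)))-g(\phi)=\int_{[0,\theta]}(1-nW_F)\,dF.$$
The right side vanishes for all $\theta$ exactly when $F$ is balanced. By continuity, the left side vanishes for all $\theta$ exactly when (2) holds. ∎

## 3. Two firms: curves inscribed in a circle

In Sections 3–5, $n=2$.

### The curve

Put $t(p)=2Q(p)-1$ and
$$z(p)=(X(p),Y(p))=(u+v-1,\ v-u).$$
Then $X'=1$, $Y'=-t$ and $Y\ge0$. So $z$ traces the graph of a concave function from $(\phi-1,\phi)$ to $(\phi,1-\phi)$. Since $|z|^2=1-2(g(u)+g(v))$, Lemma 4 says that **$F$ is balanced if and only if $|z|$ is constant on $K$.**

Write $m=2\phi-1=\tan\omega$ with $|\omega|\le\pi/4$, and set
$$R=\frac1{\sqrt2\cos\omega},\qquad A=\omega-\frac\pi4,\qquad B=\omega+\frac\pi4.$$
The endpoints of the curve are $R(\sin A,\cos A)$ and $R(\sin B,\cos B)$. Adding their second coordinates gives
$$\cos A+\cos B=1/R.\tag{3}$$

If $F$ is balanced, then $z(K)=\{R(\sin\psi,\cos\psi):\psi\in T\}$ for a closed set $T\subseteq[A,B]$ containing $A$ and $B$. Call the components of $[A,B]\setminus T$ *gaps*. Across a gap $(a,b)$ the function $Q$ is constant, so the curve is a chord, of slope $-\tan\frac{a+b}2$. The gap therefore corresponds to
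$$\text{an atom at }\tfrac12\big(1+\tan\tfrac{a+b}2\big)\text{ of mass }R(\sin b-\sin a).\tag{4}$$
At every non-isolated point of $K$ where $Y$ is differentiable, the curve and the circle have the same slope. Hence $t=\tan\psi$ almost everywhere on $K$. In particular, $(\omega,T)$ determines $F$.

Conversely, take any $(\omega,T)$ whose inscribed curve has slopes in $[-1,1]$. Then $Q=(1-Y')/2$ is the quantile function of a distribution on $[0,1]$ with that curve, and this distribution is balanced.

### Deviations

For balanced $F$ and $\theta\in\mathbb R$, define $\psi_F(\theta)\in[A,B]$ by
$$z(F(\theta))=R(\sin\psi_F(\theta),\cos\psi_F(\theta)).$$
This function is nondecreasing. Put $\bar\psi_F(\theta)=\frac12(\psi_F(\theta-)+\psi_F(\theta))$.

By (1), $2W_F(\theta)-1=\bar X-(2\theta-1)\bar Y$, where $(\bar X,\bar Y)$ is the midpoint of the segment $z(J_\theta)$. This midpoint is a positive multiple of $(\sin\bar\psi_F,\cos\bar\psi_F)$. Therefore, for $\theta\in[0,1]$,
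$$\operatorname{sign}\big(W_F(\theta)-\tfrac12\big)=\operatorname{sign}\big(\bar\psi_F(\theta)-\arctan(2\theta-1)\big).\tag{5}$$

### The error

Two thresholds $y\le x$ cut $[0,1]$ into three intervals. As observed in [1], the principal errs with probability $1/2$ if both qualities lie in the same interval, and otherwise does not err. The error is thus
$$\varepsilon(x,y)=\tfrac12\big(y^2+(x-y)^2+(1-x)^2\big)=x^2+y^2-xy+\tfrac12-\max(x,y).\tag{6}$$
The expected maximum of two independent draws from $F$ is $\int_0^12pQ(p)\,dp$. Substituting $Q=(1+t)/2$ gives
$$I(F)=\frac{1-m^2}4+\frac12\int_0^1t^2\,dp-\int_0^1(p-\tfrac12)\,t\,dp.\tag{7}$$
Complete the square and apply Jensen's inequality, using $\int t=m$. For every $F$ this yields
$$I(F)=\frac5{24}-\frac{m^2}4+\frac12\int_0^1\big(t-p+\tfrac12\big)^2dp\ \ge\ \frac5{24}+\frac{m^2}4.\tag{8}$$

For $-\pi/2<a\le b<\pi/2$, define the cost of a chord by
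$$C_R(a,b)=\frac{2\sin\frac{b-a}2}{\cos\frac{a+b}2}-R\sin(b-a).$$

**Lemma 5.** If $F$ is balanced and $|\omega|<\pi/4$, then $I(F)=\mathcal E(\omega,T)$, where
$$\mathcal E(\omega,T)=\frac R2\Big[\int_T(\sec\psi-R)\,d\psi+\sum_{\text{gaps }(a,b)}C_R(a,b)\Big].$$

*Proof.* Integration by parts gives $\int(p-\frac12)t\,dp=\int Y\,dp-\frac12$. So (7) becomes
$$I(F)=\frac12\int_0^1(1+t^2)\,dp-\Big(\int_0^1Y\,dp-\phi(1-\phi)\Big).$$
The term in parentheses is the area under the curve minus two right triangles, each of area $\phi(1-\phi)/2$. What remains is the region swept by the segments from the origin to the curve. Its area is
$$\frac{R^2}2\Big(\int_Td\psi+\sum_{\text{gaps}}\sin(b-a)\Big).$$
On $T$ we have $dp=R\cos\psi\,d\psi$, so $(1+t^2)\,dp=R\sec\psi\,d\psi$. By (4), a gap contributes $2R\sin\frac{b-a}2/\cos\frac{a+b}2$ to $\int(1+t^2)\,dp$. All sums converge absolutely, since their terms are $O(b-a)$. Combining these expressions gives the formula. ∎

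For example, the unrestricted equilibrium has $\omega=0$ and no gaps. Its error, which [1] evaluated only numerically, is exactly
$$\frac{\ln(1+\sqrt2)}{\sqrt2}-\frac\pi8=0.230526\ldots.$$
For the menu $[0,0.79]$ the formula gives approximately $0.22977$. Both values differ from those reported in [1] in the fifth decimal place, which affects none of our comparisons.

## 4. Proof of Theorem 1(a) and (b)

If $|\omega|=\pi/4$, then $F$ is a point mass at $0$ or $1$, and $I(F)=1/2$. Assume from now on that $|\omega|<\pi/4$. Then
$$-\frac\pi2<A<0<B<\frac\pi2,\qquad R_0:=\frac1{\sqrt2}\le R<1.$$
We minimize $\mathcal E(\omega,T)$ over all closed $T\subseteq[A,B]$ containing $A$ and $B$, ignoring the slope constraint. The minimizer will turn out to satisfy it.

Define the saving from replacing an arc by its chord:
$$D(a,b)=\int_a^b(\sec\psi-R)\,d\psi-C_R(a,b).$$
Then $D(-b,-a)=D(a,b)$, and
$$\mathcal E(\omega,T)=\frac R2\Big[\int_A^B(\sec\psi-R)\,d\psi-\sum_{\text{gaps}}D(a,b)\Big].\tag{9}$$

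### Step 1. Two identities

Put $P(a,c,b)=\cos\frac{a+c}2\cos\frac{c+b}2\cos\frac{a+b}2$. We claim that for $a<c<b$,
$$D(a,b)-D(a,c)-D(c,b)=2\sin\tfrac{c-a}2\,\sin\tfrac{b-c}2\,\sin\tfrac{b-a}2\,\Big(\frac1{P(a,c,b)}-2R\Big),\tag{10}$$
$$\partial_aD(a,b)=\sin^2\tfrac{b-a}2\,\Big(2R-\frac1{P(a,a,b)}\Big).\tag{11}$$

Let $h$ and $\alpha$ be the half-length and midpoint of $(a,b)$. Put $w=\sin b-\sin a=2\sin h\cos\alpha$. Use subscripts $1$ and $2$ for the same quantities on $(a,c)$ and $(c,b)$. Then
$$C_R(a,b)=w(1+\tan^2\alpha)-R\sin2h,$$
$$w=w_1+w_2,\qquad w\tan\alpha=\cos a-\cos b=w_1\tan\alpha_1+w_2\tan\alpha_2.$$
The left side of (10) is $C_R(a,c)+C_R(c,b)-C_R(a,b)$, which therefore equals
$$\frac{w_1w_2}w(\tan\alpha_2-\tan\alpha_1)^2-R(\sin2h_1+\sin2h_2-\sin2h).$$
Now (10) follows from
$$\tan\alpha_2-\tan\alpha_1=\frac{\sin h}{\cos\alpha_1\cos\alpha_2},\qquad \sin2h_1+\sin2h_2-\sin2h=4\sin h_1\sin h_2\sin h.$$

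For (11), direct differentiation gives
$$\partial_aD=-\sec a+R+\frac{\cos b}{\cos^2\alpha}-R\cos2h.$$
Then use $\cos a\cos b=\cos^2\alpha-\sin^2h$.

### Step 2. A gap containing zero should be split

Suppose that $(a,b)$ is a gap with $a<0<b$. Then $\cos(a+b)\ge\min(\cos a,\cos b)$ and $1>\max(\cos a,\cos b)$. By (3),
$$P(a,0,b)=\frac{1+\cos a+\cos b+\cos(a+b)}4>\frac{\cos a+\cos b}2\ge\frac1{2R}.$$
By (10), adding $0$ to $T$ strictly decreases $\mathcal E$. We may therefore assume $0\in T$ and treat the two sides of $0$ separately.

### Step 3. At most one gap is best on each side

Let $M=\pi/4+|\omega|$, and define $\rho\in(0,\pi/2)$ by $\cos^3\rho=1/(2R)$. Since $R<1$, we have $\rho<\pi/3$. Note that $P$ is strictly decreasing in each argument on $[0,\pi/2)^3$.

For $b\in[0,M]$, identity (11) shows that $D(\cdot,b)$ has a unique maximizer $\ell(b)$ on $[0,b]$:

* If $b\le\rho$, then $D(\cdot,b)$ is strictly increasing, so $\ell(b)=b$.
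* If $b>\rho$, then $P(\rho,\rho,b)<1/(2R)$, while (3) gives $P(0,0,b)\ge\frac{1+\cos M}2>1/(2R)$. So $\ell(b)\in(0,\rho)$ is the unique solution of
$$\cos\ell\,\cos^2\tfrac{\ell+b}2=\frac1{2R},\tag{12}$$
and $D(\cdot,b)$ is strictly decreasing on $[\ell(b),b]$.

Put $\Phi(b)=D(\ell(b),b)$. Thus $\Phi(b)=0$ for $b\le\rho$, and $\Phi(b)>0$ for $b>\rho$.

**Claim.** The function $\Phi$ is strictly increasing beyond $\rho$. For $0\le a<b\le M$,
$$D(a,b)\le\Phi(b)-\Phi(a),\tag{13}$$
with equality only if $b>\rho$ and $a=\ell(b)$.

If $a\le\rho$, then $\Phi(a)=0$, and (13) and its equality case follow from the definition of $\Phi$. If $a>\rho$, then
$$P(\ell(a),a,b)<P(\ell(a),\ell(a),a)=\frac1{2R}.$$
So (10) gives $\Phi(a)+D(a,b)<D(\ell(a),b)\le\Phi(b)$. In this case $\ell(b)<a<b$, so $D(a,b)>D(b,b)=0$, and hence $\Phi(a)<\Phi(b)$. This proves the claim.

Since $\Phi$ is nondecreasing, summing (13) shows that any family of disjoint gaps in $[0,b]$ saves at most $\Phi(b)$. If $b>\rho$, equality requires every gap to contain $\rho$, so there is exactly one gap. By strict monotonicity it is $(\ell(b),b)$.

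Define
$$V_R(b)=\int_0^b(\sec\psi-R)\,d\psi-\Phi(b)=\min_{0\le a\le b}\Big[\int_0^a(\sec\psi-R)\,d\psi+C_R(a,b)\Big].\tag{14}$$
Applying the bound on savings to both sides of $0$ in (9) gives
$$\mathcal E(\omega,T)\ge\frac R2\Big[V_R\big(\tfrac\pi4+\omega\big)+V_R\big(\tfrac\pi4-\omega\big)\Big].\tag{15}$$

### Step 4. The case $\omega=0$

Here $R=R_0$ and $\rho<\pi/4$. Put $a_*=\arctan\tau$ and $\alpha_*=\arctan2\tau$. The definition of $\tau$ gives
$$(1+2\tau i)^2(1-\tau i)=1+(4\tau^3+3\tau)i=1+i.$$
Comparing arguments and moduli yields
$$\alpha_*=\tfrac12\big(a_*+\tfrac\pi4\big),\qquad\cos a_*\cos^2\alpha_*=\frac1{\sqrt2}.$$
By (12), $\ell(\pi/4)=a_*$. So the unique minimizer for $\omega=0$ is
$$T^*=\{-\pi/4\}\cup[-a_*,a_*]\cup\{\pi/4\}.$$
Its curve has slopes in $[-2\tau,2\tau]\subset[-1,1]$, so it defines a balanced distribution.

The identities above give $\cos a_*=(1+4\tau^2)/\sqrt2$ and $\sin a_*=(1-2\tau)/\sqrt2$. By (4), the distribution has atoms at $\frac12\pm\tau$, each of mass $\frac12-R_0\sin a_*=\tau$. On the middle interval its cdf is
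$$\frac12+R_0\sin\arctan(2\theta-1)=\frac12+\frac{2\theta-1}{2\sqrt{\theta^2+(1-\theta)^2}}.$$
Hence the distribution is $F^*$.

To compute its error, note that $\sinh3x=4\sinh^3x+3\sinh x$ gives
$$\int_0^{a_*}\sec\psi\,d\psi=\operatorname{arsinh}\tau=\tfrac13\ln(1+\sqrt2).$$
Also,
$$\frac{2\sin(\alpha_*-a_*)}{\cos\alpha_*}=2\sin a_*=\sqrt2(1-2\tau),\qquad\sin\big(\tfrac\pi4-a_*\big)=\tau+2\tau^2.$$
Substituting into Lemma 5 gives $I(F^*)=R_0V_{R_0}(\pi/4)=I^*$.

### Step 5. Every $\omega\ne0$ is worse

We first show that $V_R(b)+R\sin b$ is convex on $[0,M]$.

For $b<\rho$ we have $V_R'=\sec b-R$, so $V_R''=\sec b\tan b\ge R\sin b$.

For $b>\rho$, write $\ell=\ell(b)$ and $\alpha=(\ell+b)/2$. The implicit function theorem applied to (12) gives
$$-\ell'=\frac{\tan\alpha}{\tan\ell+\tan\alpha}\ge\frac12.$$
The bracket in (14) is stationary at $a=\ell$. Therefore, using (12),
$$V_R'(b)=\frac{\cos\ell}{\cos^2\alpha}-R\cos(b-\ell)=R\big[2\cos^2\ell-\cos(b-\ell)\big].$$
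As $b\downarrow\rho$ we have $\ell\to\rho$, and this expression tends to $\sec\rho-R$. So $V_R$ is continuously differentiable. Differentiating again and using $0<\ell<\pi/3$,
$$V_R''(b)=R\big[-2\ell'\sin2\ell+(1-\ell')\sin(b-\ell)\big]\ge R\big[\sin\ell+\sin(b-\ell)\big]\ge R\sin b.$$
This proves convexity. Since $\sqrt2R\cos\omega=1$, it follows that
$$V_R\big(\tfrac\pi4+\omega\big)+V_R\big(\tfrac\pi4-\omega\big)-2V_R\big(\tfrac\pi4\big)\ge\sqrt2R(1-\cos\omega)=\sqrt2(R-R_0).\tag{16}$$

For $b=\pi/4$, the bracket in (14) is affine in $R$, with slope $-a-\sin(\frac\pi4-a)\ge-\frac\pi4$. Hence
$$V_R\big(\tfrac\pi4\big)\ge V_{R_0}\big(\tfrac\pi4\big)-\tfrac\pi4(R-R_0)=\sqrt2I^*-\tfrac\pi4(R-R_0).\tag{17}$$
Combining (15), (16) and (17) gives
$$\mathcal E(\omega,T)-I^*\ge(R-R_0)\Big[\sqrt2I^*-R\Big(\frac\pi4-\frac1{\sqrt2}\Big)\Big].$$
The bracket exceeds $0.32-0.08>0$, and $R>R_0$ whenever $\omega\neq0$. This proves Theorem 1(a).

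### Step 6. The optimal menus

A closed menu carries $F^*$ exactly when it contains $S^*$. On $S^*$ we have $\bar\psi_{F^*}(\theta)=\arctan(2\theta-1)$, so $W_{F^*}=1/2$ by (5). Elsewhere (5) gives:

| $\theta$ | $\bar\psi_{F^*}(\theta)$ | Is $W_{F^*}(\theta)\le1/2$? |
|---|---|---|
| $[0,\frac12-\tau)$ | $-\pi/4$ | yes |
| $(\frac12-\tau,\frac{1-\tau}2)$ | $-a_*$ | no |
| $(\frac{1+\tau}2,\frac12+\tau)$ | $a_*$ | yes |
| $(\frac12+\tau,1]$ | $\pi/4$ | only at $\theta=1$ |

This proves Theorem 1(b). ∎

## 5. Asymmetric equilibria

Let $(F,G)$ be an equilibrium of a menu $S$. As in [1], either firm can copy the other's strategy, so each wins with probability $1/2$. Hence $W_F\le1/2$ and $W_G\le1/2$ on $S$. In particular, $F$ and $G$ are themselves symmetric equilibria.

Each of $W_F$ and $W_G$ integrates to $1/2$ against both $F$ and $G$. So both distributions are concentrated on
$$Z=\{\theta\in[0,1]:W_F(\theta)=W_G(\theta)=\tfrac12\}.$$
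For two firms $W_F$ is affine in $F$, so $(F+G)/2$ is balanced as well.

For $\theta\in\mathbb R$, let $\zeta_F(\theta)$ be the point $z(F(\theta))$ on the curve of $F$. Explicitly,
$$\zeta_F(\theta)=\Big(F(\theta)+\phi_F-1,\ \ \phi_F+\int_{(-\infty,\theta]}(1-2s)\,dF(s)\Big).$$
This is also affine in $F$.

**Lemma 6.** For all $\theta$, we have $|\zeta_F(\theta)-\zeta_G(\theta)|^2=\frac12(m_F-m_G)^2$. If $F\ne G$, then $Z$ has exactly $2k$ points for some integer $k\ge1$, and $|\omega_F-\omega_G|\le\pi/(4k)$.

The argument concerns inscribed curves whose average is again inscribed. Manecke and Sanyal [5] study this phenomenon for polytopes; we do not need their results.

*Proof.* The vectors $\zeta_F$, $\zeta_G$ and $(\zeta_F+\zeta_G)/2$ each have constant length. Hence $\langle\zeta_F,\zeta_G\rangle$ and $|\zeta_F-\zeta_G|$ are constant. Evaluating at any $\theta<0$ gives the first assertion.

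Put $\eta=\psi_F-\psi_G\in[-\pi,\pi]$. Since $\cos\eta$ is constant, $|\eta|$ is identically $\delta:=|\omega_F-\omega_G|$. If $\delta=0$, then $\phi_F=\phi_G$ and $\zeta_F=\zeta_G$, so $F=G$.

Suppose $\delta>0$. By (5), $\bar\psi_F=\bar\psi_G$ on $Z$. Thus at every point of $Z$ the function $\eta$ jumps between $\delta$ and $-\delta$. Since $\eta$ has bounded variation, $Z$ is finite.

Both distributions are concentrated on $Z$, so $\eta$ changes nowhere else. It equals $\omega_F-\omega_G$ both for $\theta<0$ and for $\theta\ge1$. Hence it has $k$ upward and $k$ downward jumps, where $|Z|=2k$. At each upward jump, $\psi_F$ increases by at least $2\delta$. Its total increase is $\pi/2$, so $2k\delta\le\pi/2$. ∎

**Proof of Theorem 1(c).** Let $(F,G)$ be an equilibrium of a menu from part (b). Both $W_F$ and $W_{F^*}$ are at most $1/2$ on that menu, so $(F,F^*)$ is also an equilibrium. Since $F^*$ has infinite support, Lemma 6 forces $F=F^*$. Likewise $G=F^*$. ∎

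**Proof of Theorem 2.** If $F=G$, the error is at least $I^*>3-2\sqrt2$. Otherwise, let $k$ be as in Lemma 6.

*Case $k=1$.* Write $Z=\{y,x\}$ with $y<x$. Test $x$ loses to test $y$ with probability $x(1-y)$. Since $W_F(x)=W_F(y)=1/2$, this probability must be $1/2$. The AM–GM inequality gives
$$r:=x-y=x+(1-y)-1\ge\sqrt2-1,$$
with equality only if $x=1-y=1/\sqrt2$. By (6),
$$\varepsilon(x,y)\ge\tfrac12r^2+\tfrac14(1-r)^2\ge3-2\sqrt2,$$
because the middle expression is strictly increasing for $r\ge1/3$.

Equal thresholds give error at least $1/4$. So $I(F,G)\ge3-2\sqrt2$. Equality requires $x=1-y=1/\sqrt2$ and that the two independent choices differ almost surely, which gives the stated profile. That profile attains the bound. It is an equilibrium of $\{y,x\}$ because every pair of choices from this menu gives each firm winning probability $1/2$, as noted in [1].

*Case $k\ge2$.* The expected maximum of independent draws from $F$ and $G$ is $1-\int_0^1FG\,d\theta$. Also, $\int_0^1(F-G)\,d\theta=\phi_G-\phi_F$. Thus (6) gives
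$$I(F)+I(G)-2I(F,G)=\int_0^1(F-G)^2\,d\theta-(\phi_F-\phi_G)^2=\int_0^1(F-G+\phi_F-\phi_G)^2\,d\theta.$$
The last integrand is the square of the first coordinate of $\zeta_F-\zeta_G$. By Lemma 6 it is at most $\Delta^2/2$, where $\Delta=|m_F-m_G|$.

Put $\sigma=(m_F+m_G)^2/4\in[0,1]$. By (8),
$$I(F,G)\ge\frac5{24}+\frac{m_F^2+m_G^2}8-\frac{\Delta^2}4=\frac5{24}+\frac\sigma4-\frac{3\Delta^2}{16}.$$
Lemma 6 gives $|\omega_F-\omega_G|\le\pi/8$, so
$$\Delta=(1+m_Fm_G)\tan|\omega_F-\omega_G|\le(1+\sigma)(\sqrt2-1).$$
Hence $\Delta^2\le(1+3\sigma)(3-2\sqrt2)$. Since $\frac9{16}(3-2\sqrt2)<\frac14$, we conclude that
$$I(F,G)\ge\frac5{24}-\frac3{16}(3-2\sqrt2)>0.176>3-2\sqrt2.\qquad∎$$

## 6. Any number of firms: proof of Theorem 3

The function $g$ is strictly concave on $[0,1]$, vanishes at $0$ and $1$, and has its maximum at $\phi_n$. So $\Gamma_n$ is the graph of a continuous, strictly increasing function joining $(0,\phi_n)$ to $(\phi_n,1)$. Parametrize it by $p=u+v-\phi_n\in[0,1]$.

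### Existence

On $\Gamma_n$ we have $u<v$, so $g'(u)>g'(v)$. By the implicit function theorem,
$$Q_n(p):=\frac{du}{dp}=\frac{-g'(v)}{g'(u)-g'(v)}=\frac{v^{n-1}-1/n}{v^{n-1}-u^{n-1}}.$$
Along the arc, $-g'(v)$ increases strictly from $0$ and $g'(u)$ decreases strictly to $0$. Hence $Q_n$ is a continuous increasing bijection of $[0,1]$.

Let $F_n=Q_n^{-1}$. Its mean is $u(1)=\phi_n$, and its functions $u,v$ from Section 2 are the coordinates of the arc. By (1),
$$W_{F_n}(Q_n(p))=Q_nu^{n-1}+(1-Q_n)v^{n-1}=\frac1n\qquad\text{for all }p.$$
So $F_n$ is a symmetric equilibrium.

### Uniqueness

Let $F$ be a symmetric equilibrium on $[0,1]$. Suppose it has an atom at $\theta<1$, so that $W_F(\theta)=1/n$. The expression averaged in (1) is strictly increasing on $J_\theta$. As $\theta'\downarrow\theta$, the payoff $W_F(\theta')$ tends to the value of that expression at the right endpoint of $J_\theta$. This exceeds $1/n$, a contradiction.

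An atom at $1$ would give $1/n=W_F(1)<\phi^{n-1}=W_F(0)$, again a contradiction.

Thus $F$ has no atoms, and (2) holds for every $p\in[0,1]$. From $W_F(0)=\phi^{n-1}\le1/n$ we get $\phi\le\phi_n$. Since $v$ runs continuously from $\phi$ to $1$, it takes the value $\phi_n$. At that point (2) gives $g(\phi)\ge g(\phi_n)$, so $\phi=\phi_n$.

Hence $(u(p),v(p))$ is the point of $\Gamma_n$ with parameter $p$, and $F=F_n$. This proves (a).

### The limit

Fix $p\in(0,1)$ and let $n\to\infty$. Since $\phi_n\to1$, we have $v\to1$ and $u\to p$. The equation of $\Gamma_n$ gives
$$v^n=p-u^n+\phi_n^n\to p,$$
because $\phi_n^n\le1/n$. Consequently
$$c_n(p):=n(1-Q_n(p))=\frac{1-nu^{n-1}}{v^{n-1}-u^{n-1}}\longrightarrow\frac1p.$$

Use the labels from Lemma 4. Suppose firm 1 has label $p$ and quality $1-x/n$. It passes exactly when $x\le c_n(p)$. In that case, a rival prevents it from being both best and selected by having higher quality, or by having a higher label and passing. For each rival this has probability $\Lambda_n(p,x)/n$, where
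$$\Lambda_n(p,x)=px+\int_p^1\max(x,c_n(s))\,ds\ \ge\ x.$$
All firms fail with probability $\phi_n^n\le1/n$. So the probability of selecting the best product is
$$\int_0^1\int_0^{c_n(p)}\Big(1-\frac{\Lambda_n(p,x)}n\Big)^{n-1}dx\,dp+O(1/n).$$
Since $c_n$ is decreasing, bounded convergence gives
$$\Lambda_n\to\Lambda:=px+\int_p^1\max(x,1/s)\,ds.$$
The integrand in the success probability is at most $e^{-x/2}$. By dominated convergence, that probability tends to $\int_0^1\int_0^{1/p}e^{-\Lambda}\,dx\,dp$.

For $x\le1$ we have $e^{-\Lambda}=pe^{-px}$. For $1\le x\le1/p$ we have $e^{-\Lambda}=px\,e^{1-x-px}$. The limit is therefore
$$\int_0^1(1-e^{-p})\,dp+\int_1^\infty\frac{e^{1-x}}x\,dx\int_0^1ye^{-y}\,dy=\frac1e+(e-2)\int_1^\infty\frac{e^{-x}}x\,dx.$$
This proves (b).

### Comparison with assigned tests

We use the classical solution of the full-information best-choice problem [2, 3]. When $n$ i.i.d. uniform variables are observed in sequence, the largest probability $\beta_n$ with which a stopping rule stops at their maximum tends to $0.580164\ldots$.

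Fix any assignment of tests. Order the firms by decreasing threshold, with ties in random order. The principal selects the first firm that passes, or the first firm if none passes. Stopping at the first pass is a stopping rule (a memoryless one, of the kind studied in [4]). The first firm is best with probability $1/n$. So the principal succeeds with probability at most $\beta_n+1/n$. By averaging, the same bound holds for random assignments.

The ratio of the equilibrium error to the optimal error thus has limit superior at most
$$\frac{1-0.52545}{1-0.58017}<1.131.$$
This proves (c). ∎

For $n\ge3$, we have not determined the optimal menu or whether the unrestricted game has asymmetric equilibria.
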